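\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Proj}{Proj}
\def\mm{{\mathfrak m}}
\def\nn{{\mathfrak n}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}

\title{Bounds of optimal order for regularity defect stabilization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $I$ be an $\mm$-primary homogeneous ideal in $n$ variables, so that $\reg I^m=dm+e$ for $m\gg0$. For monomial ideals, Berlekamp bounded the point at which this formula takes hold in terms of $n$ and $d$.

We remove the monomial hypothesis: over any field, the formula holds for all $m\ge(n-1)d^n$, and the exponent $n$ is optimal for every $n\geq 2$. If $I$ has no generators above degree $d$, the worst case is asymptotic to $d^{n-1}$. For monomial ideals we asymptotically halve Berlekamp's bound and show that its order $n^2d$ is optimal, while without generators above degree $d$ the sharp bound is $(n-1)(d-2)$.
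\end{abstract}

\maketitle

\section{Introduction}

Let $S=k[x_1,\ldots,x_n]$, $n\ge2$, be a polynomial ring over a field, with homogeneous maximal ideal $\mm$, and let $I$ be an $\mm$-primary homogeneous ideal. By \cite{CHT99} and \cite{Ko00}, the Castelnuovo--Mumford regularity of $I^m$ is eventually linear in $m$. The slope $d$, the asymptotic generating degree, is the least number for which the ideal $I_{\le d}$ generated by the forms of $I$ of degree at most $d$ is $\mm$-primary (see \cite{Ch15}). We exclude the trivial case $d=1$. Following \cite{Be12}, we call $e_m=\reg I^m-dm$ the \emph{regularity defect} and its eventual value $e_\infty$ the \emph{stable defect}. Let $\Stab(I)$ be the least $m_0\ge1$ such that $e_m=e_\infty$ for all $m\ge m_0$.

Eisenbud and Ulrich \cite{EU12} asked for a reasonable bound on $\Stab(I)$. For $I$ generated in one degree they gave one in terms of the regularity of the Rees algebra, and Chardin \cite{Ch15} extended this to mixed degrees. That regularity is itself hard to control: general estimates such as \cite{Li05} have $(n-1)!$ in the exponent. For a \emph{monomial} ideal having $l$ pure powers of degree $d$ among its minimal generators, Berlekamp \cite[Theorem 3.1]{Be12} proved that
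\begin{equation}\label{eq:be}
\Stab(I)\le1+\max\{n-1,\ (n-1)[l(d-1)-1]\}.
\end{equation}
More recently, Yang \cite{Ya26} treated linearly presented ideals in characteristic zero, proving a conjecture of \cite{EHU06}. Trung and Zhu \cite{TZ26} obtained bounds polynomial in the generating degree for the integral closures of powers of arbitrary homogeneous ideals. For $\mm$-primary ideals, however, those integral closures have no defect. We know of no earlier result determining the order of growth of $\Stab(I)$ for arbitrary $\mm$-primary ideals.

In this paper we determine it. Section~\ref{sec:fib} describes $e_\infty$ through the fibres of the morphism defined by $I_d$, extending a theorem of Eisenbud and Harris \cite{EH10} to mixed degrees. In Section~\ref{sec:gen} we deduce that every $\mm$-primary homogeneous ideal satisfies
$$\Stab(I)\le(n-1)d^n.$$
In Section~\ref{sec:equi} we show that if $I=I_{\le d}$, for instance if $I$ is generated in a single degree, then
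$$\Stab(I)\le d^{n-1}+C_n$$
with $C_n$ depending only on $n$.

Section~\ref{sec:mon} returns to monomial ideals. For $l\ge2$ we show that $l$ may be replaced by $(l+2)/2$ in \eqref{eq:be}; for $l=1$ that bound is essentially attained in \cite{Be12}. When $I=I_{\le d}$ we obtain the sharp bound $\max\{1,(n-1)(d-2)\}$, which is linear in $n$.

The examples of Section~\ref{sec:ex} show that all these bounds have the right order. For each $n$ there are ideals with $\Stab(I)\ge c_nd^n$, where $c_n>0$, and equigenerated ideals with $\Stab(I)\ge(d-1)^{n-1}-1$. In particular nothing like \eqref{eq:be} holds without the monomial hypothesis. There are also monomial ideals with $\Stab(I)$ at least about $n^2d/36$. We do not determine the best coefficient of $d^n$ in general, nor that of $n^2d$ in the monomial case.

\section{Fibres and the stable defect}\label{sec:fib}

Extending scalars, we assume that $k$ is algebraically closed. Put
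$$V=I_d,\quad r=\dim V-1,\quad D=d^{n-1},\quad \sigma=(n-1)(d-1),$$
and $I^0=S$. Let $h(s)$ be the number of points of $\{0,\ldots,d-1\}^{n-1}$ with coordinate sum at most $s$, so that $h(s)=D$ for $s\ge\sigma$. Since $S/I^m$ has finite length, $e_m\le t$ if and only if $(I^m)_{dm+t}=S_{dm+t}$. The first lemma is known (see \cite{EU12,Be12,Ch15}).

\begin{lem}\label{lem:dec}
We have $0\le e_m\le\sigma$. Moreover $e_{m+1}\le e_m$ for $m\ge n-1$, and for all $m\ge1$ if $I=I_{\le d}$.
\end{lem}

\begin{proof}
The space $(I^m)_{dm-1}$ lies in $I_{\le d-1}$, which is not $\mm$-primary, so $e_m\ge0$. As $V$ contains a regular sequence of length $n$, we have $VS_j=S_{j+d}$ for $j\ge\sigma$. This gives $e_m\le\sigma$. The same equality for $j=dm+e_m$ gives $e_{m+1}\le e_m$. It holds if $m\ge n-1$, and also if $I=I_{\le d}$, since then $VS_j=I_{j+d}$ and $j\ge\reg I$.
\end{proof}

Fix $t\ge0$. For a hyperplane $H\subset V$, let $Z_H\subset\PP^{n-1}$ be the subscheme defined by $H$, and choose $f\in V\setminus H$. Then $f$ has no zero on $Z_H$, so $Z_H$ is finite or empty. These schemes are the fibres of the morphism $\PP^{n-1}\to\PP^r$ given by $V$. Set
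$$\Gamma_H=H^0(\OO_{Z_H}(t)),\qquad G_j=\{(u/f^j)|_{Z_H}:u\in(I^j)_{dj+t}\}.$$
Thus $G_0\subset G_1\subset\cdots\subset\Gamma_H$.

\begin{lem}\label{lem:fib}\leavevmode
\begin{enumerate}
\item If a form $F$ of degree $d-1$ has $S_1F\subset V$ and $S_1F\not\subset H$, then $Z_H$ has length at most one, so $G_0=\Gamma_H$.
\item $G_j=G_t$ for $j\ge t$. If $I=I_{\le d}$, then $G_j=G_0$ for all $j$.
\item The $G_j$ are unchanged when $I$ is replaced by $I\cap\mm^d$.
\end{enumerate}
\end{lem}

\begin{proof}
In (1), $L=\{\ell\in S_1:\ell F\in H\}$ is a hyperplane of $S_1$. For $\ell\notin L$ the form $\ell F$ has no zero on $Z_H$. So $F$ is a unit on $Z_H$, and $Z_H$ lies in the reduced point defined by $L$.

For (2) and (3) we may therefore assume $S_1I_{d-1}\subset H$. Then every form of $I$ of degree less than $d$ vanishes on the scheme $Z_H$. So for $j\ge1$ the space $G_j$ is spanned by the images of products of $j$ forms of $I$ of degree at least $d$, which proves (3). If $j>t$, such a product has a factor of degree exactly $d$. This factor is a scalar multiple of $f$ modulo $H$, so $G_j=G_{j-1}$. Finally, if $I=I_{\le d}$ then $(I^j)_{dj+t}=V^jS_t$, whence $G_j=G_0$.
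\end{proof}

As in \cite{EU12,Ch15}, we study
$$N=\bigoplus_{j\ge1}(S/I^j)_{dj+t},$$
a finitely generated graded module over the polynomial ring $T=\Sym V$. We have $N_m=0$ if and only if $e_m\le t$. In particular $N$ has finite length if and only if $e_\infty\le t$.

Each $H$ contains a regular sequence $f_1,\ldots,f_{n-1}$. We write $R=S/(f_1,\ldots,f_{n-1})$; this is a one-dimensional Cohen--Macaulay ring with Hilbert function $h$. For $j\ge1$ and $s=dj+t$,
\begin{equation}\label{eq:quot}
(N/HN)_j=(R/HR)_s\big/\text{image of }(I^j)_s .
\end{equation}

\begin{prop}\label{prop:fib}
We have $e_\infty\le t$ if and only if $G_t=\Gamma_H$ for every hyperplane $H\subset V$. In that case $(N/HN)_j=0$ for $j\ge\max\{n,t\}$, and for $j\ge n$ if $I=I_{\le d}$. The ideals $I$ and $I\cap\mm^d$ have the same stable defect.
\end{prop}

\begin{proof}
Let $Y=\Proj R$, so that $R_i=H^0(\OO_Y(i))$ for $i\ge\sigma$. If $j\ge n$ then $s-d\ge\sigma$, and since $Y$ is finite, $(R/HR)_s=H^0(\OO_{Z_H}(s))$. Thus $(N/HN)_j\cong\Gamma_H/G_j$ for $j\ge n$. The support of $N$ is a cone, and the ideals $HT$ define the lines through its vertex. So $N$ has finite length if and only if every $N/HN$ does. Now apply Lemma~\ref{lem:fib}.
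\end{proof}

\section{Stabilization in the general case}\label{sec:gen}

\begin{thm}\label{thm:gen}
Let $I\subset S$ be any $\mm$-primary homogeneous ideal, with asymptotic generating degree $d$. Then $e_m=e_\infty$ for all $m\ge(n-1)d^n$.
\end{thm}

We prove a more precise statement involving the stable defect.

\begin{thm}\label{thm:gen2}
For $I$ as above,
$$\Stab(I)\le\max\{n-1,\ e_\infty-1\}\cdot(d^{n-1}+n-2).$$
\end{thm}

This implies Theorem~\ref{thm:gen}, because the first factor is at most $\sigma$ and $(d-1)(n-2)\le d^{n-1}$.

The idea is to bound the top degree of $N$ by the sizes of its restrictions $N/HN$ to lines. Bounding regularity by the Buchsbaum--Rim complex is a standard technique (see \cite{CFN08}). The point of the next lemma is to select few relations, of degrees as low as possible.

\begin{lem}\label{lem:br}
Let $T=\Sym V$ with $\dim V=r+1\ge2$, and let $N$ be a graded $T$-module of finite length with $N_j=0$ for $j\le0$. Put $\nu_j=\max_H\dim(N/HN)_j$, where $H$ ranges over the hyperplanes of $V$. If $J\ge1$ and $\nu_j=0$ for $j>J$, then $N_m=0$ for
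$$m>\nu_1+\cdots+\nu_J+r(J-1).$$
\end{lem}

\begin{proof}
Assume $N\neq0$ and write $N=F/K$, with $F=\bigoplus_{i=1}^gT(-a_i)$ and $1\le a_i\le J$. Let $g_j$ be the number of $a_i\le j$. A nonzero $q\in V^*$, with kernel $H$, gives an evaluation map $F\to k^g$. On $F_j$ this map has kernel $(HF)_j$ and rank $g_j$. So the image $K_j(q)$ of $K_j$ has dimension $g_j-\dim(N/HN)_j$. As $K_j(q)\subset K_{j+1}(q)$, the numbers
$$\rho_j=\min_q\dim K_j(q)=g_j-\nu_j$$
increase weakly from $\rho_0=0$ to $\rho_{J+1}=g$. Put $b_i=\min\{j:\rho_j\ge i\}$ for $1\le i\le g$, and $b_i=J+1$ for $g<i\le g+r$. Then
\begin{equation}\label{eq:sum}
\sum_{i=1}^g(b_i-a_i)=\sum_{j\ge0}\big[(g-\rho_j)-(g-g_j)\big]=\sum_j\nu_j .
\end{equation}

We claim that for general $\kappa_i\in K_{b_i}$, the vectors $\kappa_1(q),\ldots,\kappa_{g+r}(q)$ span $k^g$ for every $q$. Fix $q$, and let $E_i$ be the span of $\kappa_1(q),\ldots,\kappa_{i-1}(q)$. Call $i$ \emph{idle} if $E_i\ne k^g$ and $\kappa_i(q)\in E_i$. If $E_i\ne k^g$, then $\dim E_i<\min\{i,g\}\le\dim K_{b_i}(q)$. So, given $\kappa_1,\ldots,\kappa_{i-1}$, idleness of $i$ confines $\kappa_i$ to a proper subspace of $K_{b_i}$. If the vectors fail to span, at least $r+1$ indices are idle. Failure at $q$ thus has codimension at least $r+1$ in $\prod_iK_{b_i}$. Since $q$ moves in $\PP^r$, the claim follows.

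Hence $N'=F/(\kappa_1,\ldots,\kappa_{g+r})$ has finite length, and it maps onto $N$. The maximal minors of its $g\times(g+r)$ presentation matrix have the generic grade $r+1$. So the Buchsbaum--Rim complex resolves $N'$ \cite[Theorem A2.10]{Ei95}. With $F'=\bigoplus_iT(-b_i)$, its last term, in position $r+1$, is
$$\textstyle\bigwedge^{g+r}F'\otimes(\Sym^{r-1}F)^*\otimes\bigwedge^gF^*.$$
By \eqref{eq:sum} and $a_i\geq1$, this is generated in degrees at most $\sum\nu_j+r(J+1)-(r-1)$. Since $\operatorname{Tor}_{r+1}^T(N',k)$ is the socle of $N'$ shifted by $r+1$, the top degree of $N'$ is at most $\sum\nu_j+r(J-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen2}]
Take $t=e_\infty$. By Proposition~\ref{prop:fib}, Lemma~\ref{lem:br} applies to $N$ with $J=\max\{n-1,t-1\}$. Given $H$, choose $v\in V$ and $\ell\in S_1$ that are nonzerodivisors on $R$. The image of $V$ in $R$ has dimension $r-n+2$, and hence so does the image of $v^{j-1}\ell^tV\subset(I^j)_{dj+t}$. By \eqref{eq:quot}, $\nu_j\le D-r+n-2$. Therefore $N_m=0$, that is $e_m\le e_\infty$, for $m>J(D+n-2)-r$. By Lemma~\ref{lem:dec}, $e_m\ge e_\infty$ for $m\ge n-1$.
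\end{proof}

\section{Stabilization without generators above degree $d$}\label{sec:equi}

\begin{thm}\label{thm:equi}
For each $n$ there is a constant $C_n$ such that $\Stab(I)\le d^{n-1}+C_n$ for every $\mm$-primary homogeneous ideal with $I=I_{\le d}$. More precisely, with $t=e_\infty$ and $\mu=\binom{t+n-1}{n-2}$,
$$\Stab(I)\le d^{n-1}-h(t)+1+(n-2)(\mu+2n-2).$$
\end{thm}

The second statement implies the first. Indeed $h(t)\ge(t/(n-1))^{n-1}$ for $t\le\sigma$, while $\mu$ is a polynomial in $t$ of degree $n-2$.

For $t=0$ the theorem says that any isomorphic projection $X$ of the $d$-th Veronese embedding of $\PP^{n-1}$ is $m$-normal for $m\ge\deg X+3(n-1)(n-2)$. The proof needs two lemmas. The first controls the term $r(J-1)$ in Lemma~\ref{lem:br}.

\begin{lem}\label{lem:few}
In the situation of the theorem, there is a subspace $V'\subset V$ of dimension at most $\mu+2n-1$ which generates an $\mm$-primary ideal of stable defect at most $t$.
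\end{lem}

\begin{proof}
For $p\in\PP^{n-1}$ let $V_p\subset V$ be the hyperplane of forms vanishing at $p$. The schemes $Z=Z_{V_p}$ are the nonempty fibres. In an affine chart containing $Z$, the polynomials of degree at most $t$ span the coordinate ring of $Z$, by Proposition~\ref{prop:fib} and Lemma~\ref{lem:fib}(2). So the initial ideal of $Z$ for a degree order contains all monomials of degree $t+1$. Its minimal generators have degree at most $t+1$ and are determined by their first $n-2$ exponents, so there are at most $\mu$ of them. Consequently the stalk $\mathfrak a$ of the ideal sheaf of $Z$ at any point $p'$ has at most $\mu$ generators.

The kernel $K_{p,p'}$ of $V_p\to\mathfrak a/\mm_{p'}\mathfrak a$ thus has codimension at most $\mu+1$ in $V$. The tuples of $\mu+2n-1$ elements of $V$ that fail to span $V/K_{p,p'}$ have codimension at least $2n-1$. Failure is a constructible condition on the tuple and on $(p,p')$: since $\mm_{p'}^D\subset\mathfrak a$, it is expressed by ranks of matrices of $D$-jets. The pair $(p,p')$ moves in dimension $2n-2$, so the span $V'$ of a general tuple satisfies $V'+K_{p,p'}=V$ for all $p,p'$.

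It follows that $V'\not\subset V_p$ and, by Nakayama's lemma, that $V'\cap V_p$ generates $\mathfrak a$. So $V'$ has no base point and has the same nonempty fibres as $V$. Apply Proposition~\ref{prop:fib}.
\end{proof}

The second lemma controls the $\nu_j$ by comparing an arbitrary complete intersection with a monomial one. The matrices used are the classical ones that produce Ulrich modules on complete intersections \cite{HUB91}. The idea of making such a comparison through commuting forms with noncommutative coefficients was suggested by the title of the preprint \cite{OA26} on the Eisenbud--Green--Harris conjecture; no result of that preprint is used.

\begin{lem}\label{lem:harris}
Let $M$ be a finitely generated graded module over $k[u]=k[u_1,\ldots,u_{n-1}]$, generated in degree $0$ and annihilated by a regular sequence $g_1,\ldots,g_{n-1}$ of forms of degree $d$. Then for all $a\geq0$,
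$$\dim M_{\le a}\ge\frac{h(a)}{D}\dim M.$$
\end{lem}

\begin{proof}
We first show that for every form $g$ of degree $d$ there is a square matrix $L$ of linear forms with $L^d=g\cdot\mathrm{id}$. Let $\zeta\in k$ be a root of the $d$-th cyclotomic polynomial. By the Gaussian binomial theorem, $XY=\zeta YX$ implies $(X+Y)^d=X^d+Y^d$. Given linear forms $\ell_i$, $i\in\mathbb Z/d$, define matrices $C$ and $\Delta$ on a basis $(\epsilon_i)$ by $C\epsilon_i=\ell_i\epsilon_{i+1}$ and $\Delta\epsilon_i=\zeta^i\epsilon_i$. Then $\Delta C=\zeta C\Delta$. So $L^d=g\cdot\mathrm{id}$ implies
$$(L\otimes\Delta+\mathrm{id}\otimes C)^d=(g+\ell_1\cdots\ell_d)\cdot\mathrm{id},$$
and we conclude by induction on the number of terms of $g$.

Taking a tensor product of such matrices, we get a free $k[u]$-module $U$ of some rank $w>0$, generated in degree $0$, with commuting endomorphisms $v_1,\ldots,v_{n-1}$ of degree one such that $v_i^d=g_i$. The $v_i^d$ form a regular sequence on $U$, hence so do the $v_i$. So the Hilbert series of $U/(v)U$ is the constant $w$, and $U$ is generated in degree $0$ over $k[v]$ as well.

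Now $M\otimes_{k[u]}U$ is a $k[v]$-module generated in degree $0$ and annihilated by the $v_i^d$. Its Hilbert function is $w$ times that of $M$. Passing to an initial module, we see that this Hilbert function is a sum of Hilbert functions of down-sets $O\subset\{0,\ldots,d-1\}^{n-1}$. By the Harris--FKG inequality \cite{FKG71}, any two down-sets $O,O'$ of this product of chains satisfy $D\,|O\cap O'|\ge|O|\,|O'|$. Take for $O'$ the points with coordinate sum at most $a$, and sum over $O$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:equi}]
By Lemma~\ref{lem:dec} it suffices to prove $e_m\le t$ in the stated range. Keeping $t$ fixed, we may replace $I$ by the smaller ideal of Lemma~\ref{lem:few}. So assume $r\le\mu+2n-2$.

Fix $H$, let $z$ be the length of $Z_H$, and let $\ell\in S_1$ be a nonzerodivisor on $R$. The ideal $HR$ is a free $k[\ell]$-module of rank $D-z$. Apply Lemma~\ref{lem:harris} to the $S/(\ell)$-module $M=(HR/\ell HR)(d)$. For $s=dj+t$ with $j\ge1$ this gives
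$$\dim(HR)_s=\dim M_{\le s-d}\ge\frac{h(s-d)}D(D-z)\ge h(s-d)-z.$$
Since $G_j=\Gamma_H$, the image of $(I^j)_s$ in $(R/HR)_s$ has dimension at least $z$. By \eqref{eq:quot}, $\nu_j\le h(s)-h(s-d)$, and so $\sum_j\nu_j\le D-h(t)$. By Proposition~\ref{prop:fib} we may take $J=n-1$ in Lemma~\ref{lem:br}, which yields $N_m=0$ for $m>D-h(t)+r(n-2)$.
\end{proof}

\section{Stabilization in the monomial case}\label{sec:mon}

Now let $I$ be an $\mm$-primary monomial ideal. Then $x_i^d\in I$ for all $i$. Let $l$ be the number of $i$ with $x_i^{d-1}\notin I$.

\begin{thm}\label{thm:mon}
Put $t=e_\infty$ and $\tau=\min\{t,\sigma-t\}$. Then
$$\Stab(I)\le\max\{n-1,\ (n-1)(2d-3)-2t+l\tau\}.$$
In particular, if $l\ge2$, then
$$\Stab(I)\le(n-1)\Big[\frac{l+2}2(d-1)-1\Big].$$
\end{thm}

The second statement follows from the first because $\tau\le t$ and $\tau\le\sigma/2$. By Lemma~\ref{lem:dec}, it is enough to prove $e_m\le t$ for $m\ge(n-1)(2d-3)-2t+l\tau$. By Proposition~\ref{prop:fib} we may replace $I$ by $I\cap\mm^d$ for this purpose. So assume that $I\subset\mm^d$, and that $x_i^{d-1}\mm\subset I$ for all but at most $l$ indices $i$. As in \cite{Be12}, we reduce exponents modulo pure powers.

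\begin{lem}\label{lem:pieces}
Let $v=\prod_jx_j^{o_j}$ have degree $dp+t$, where $p\ge1$ and $0\le o_j<d$, and fix $i$. There are monomials $g_\nu=x_i^{d-q_\nu}w_\nu\in I$, $1\le\nu\le s$, such that
$$1\le q_\nu\le d,\qquad\sum_\nu q_\nu=dp-o_i,\qquad w_1\cdots w_s\mid v/x_i^{o_i}.$$
At most $t$ of them have degree greater than $d$. If $x_i^{d-1}\mm\subset I$, all can be taken of degree $d$.
\end{lem}

\begin{proof}
For $A\gg0$ the monomial $x_i^{dA}v$ is a product of $A+p$ monomials of $I$. Write each as $x_i^{d-q}w$ with $x_i\nmid w$. The integers $q$ sum to $dp-o_i>0$. Retain just enough factors with $q>0$ to reach this sum, and multiply the last by a power of $x_i$ to attain it exactly. The nonnegative numbers $\deg g_\nu-d$ then sum to $\sum\deg w_\nu-\sum q_\nu\le t$. If $x_i^{d-1}\mm\subset I$, take instead all $q_\nu=1$ and each $w_\nu$ a variable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mon}]
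Let $u=\prod_ix_i^{dm_i+o_i}\notin I^m$ have degree $dm+t$, where $0\le o_i<d$. Put $p=m-\sum m_i$. Then $p\ge1$ and $\sum o_i=dp+t$, so
\begin{equation}\label{eq:p}
dp\le d-1+\sigma-t.
\end{equation}
We show by induction on $p$ that
\begin{equation}\label{eq:ind}
m\le K+d(p-1),\quad\text{where }K=n(d-2)-(d-1)-t+l\tau.
\end{equation}
For each $i$ apply Lemma~\ref{lem:pieces} to $\prod x_j^{o_j}$. Call $i$ \emph{good} if the $q_\nu$ with $\deg g_\nu=d$ sum to at least $d-o_i$, and \emph{bad} otherwise. At most $l$ indices are bad.

Let $i$ be good. Then some product $g$ of $s'\le d-o_i$ of the $g_\nu$ of degree $d$ has $x_i$-exponent at most $d(s'-1)+o_i$. Suppose $m_i+o_i\ge d-1$. Then $m_i\ge s'-1$, so $g$ divides $u$. The monomial $u/g\notin I^{m-s'}$ has degree $d(m-s')+t$. In passing to it, $m_i$ drops by at most $s'-1$ and the other $m_j$ are unchanged, so $p$ drops. Since $s'\le d$, induction gives \eqref{eq:ind}. We may therefore assume that $m_i+o_i\le d-2$ for every good $i$.

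Let $i$ be bad. Then $s\le\min\{d-1+t,\,dp\}-o_i\le d-1+\tau-o_i$ by \eqref{eq:p}. The product $g_1\cdots g_s$ has $x_i$-exponent $d(s-p)+o_i$. If $m_i\ge s-p$, then $u$ would be divisible by
$$g_1\cdots g_s\,x_i^{d(m_i-s+p)}\prod_{j\ne i}x_j^{dm_j}\in I^m.$$
So $m_i<s-p$, and $m_i+o_i\le d-2+\tau$.

Summing over $i$ gives $m+(d-1)p+t\le n(d-2)+l\tau$. Hence $m\le K$, which proves \eqref{eq:ind}. Together with \eqref{eq:p} it yields $m\le(n-1)(2d-3)-2t+l\tau-2$, as required.
\end{proof}

Without generators above degree $d$, the dependence on $l$ disappears. The case $e_\infty=0$ of the next theorem goes back to Herzog and Hibi \cite{HH03}; see also \cite[Proposition 8.4]{EHU06}.

\begin{thm}\label{thm:monequi}
If $I=I_{\le d}$ is an $\mm$-primary monomial ideal, then for all $m\ge1$
$$e_\infty\le e_m\le\max\{e_\infty,\ (n-1)(d-2)-m\}.$$
Hence $\Stab(I)\le\max\{1,(n-1)(d-2)-e_\infty\}$.
\end{thm}

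\begin{proof}
The first inequality is Lemma~\ref{lem:dec}. Let $t$ be the right-hand side, and let $w$ be a monomial of degree $t+1$. For $A\gg0$ the monomial $x_i^{dA-1}w$ is a product of $A$ monomials of $I$. If $x_i\nmid w$, one of them has $x_i$-exponent less than $d$, so $x_i^{d-1}w\in I$. This is also clear if $x_i\mid w$.

Thus the span $E$ of the $x_i^{d-1}$ satisfies $ES_{s+1}\subset VS_s$ for $s\ge t$, and so $E^mS_{m+t}\subset V^mS_t$. A monomial outside the ideal $(E)^m$ has degree at most $(m-1)(d-1)+n(d-2)<dm+t$. Hence $S_{dm+t}=E^mS_{m+t}\subset I^m$.
\end{proof}

The bound is attained by $I=\mm\,(x_1^{d-1},\ldots,x_n^{d-1})$. Here $I^m$ is the truncation of $(E)^m$ at degree $dm$, so $e_m=\max\{0,(n-1)(d-2)-m\}$.

\section{Examples}\label{sec:ex}

We now show that the remaining bounds have the correct order.

\subsection{Equigenerated ideals that stabilize after about $d^{n-1}$ steps}

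Let $d\ge3$. We use a triangular system of the kind familiar from the effective Nullstellensatz:
$$F_i=x_i^{d-1}-x_{i+1}x_n^{d-2}\quad(1\le i\le n-2),\qquad F_{n-1}=x_{n-1}^{d-1}.$$
These forms define a scheme $Z$ contained in the chart $x_n=1$, with coordinate ring $k[x_1]/(x_1^E)$, where $E=(d-1)^{n-1}$. Let
$$I=\mm\,(F_1,\ldots,F_{n-1})+(x_n^d,\ x_1x_n^{d-1}).$$

Every $Z_H$ has length at most one. This is Lemma~\ref{lem:fib}(1), unless $H$ contains all the $S_1F_i$. In that case $Z_H\subset Z$, and $H$ also contains a nonzero form $(\alpha x_n+\beta x_1)x_n^{d-1}$, which gives the same conclusion. So $e_\infty=0$ by Proposition~\ref{prop:fib}.

The restriction of $(I^m)_{dm}$ to $Z$ is spanned by $1,x_1,\ldots,x_1^m$, and so misses $x_1^{m+1}$ when $m+1<E$. Therefore
$$\Stab(I)\ge(d-1)^{n-1}-1,$$
and the leading term in Theorem~\ref{thm:equi} is exact.

\subsection{Ideals that need on the order of $d^n$ steps}

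Let $n\ge2$, $d\ge29$ and $t=\lfloor(d-1)/14\rfloor\geq2$. Over any algebraically closed field, we construct an ideal of asymptotic generating degree $d$ with
\begin{equation}\label{eq:low}
\Stab(I)\ge8\binom{t+n-2}n .
\end{equation}
For fixed $n$ this is asymptotic to $8d^n/(14^nn!)$. So the exponent in Theorem~\ref{thm:gen} cannot be lowered.

\emph{Two variables.} Write $d=2b+c$ with $c\in\{2,3\}$. Let $S'=k[x_1,x_2]$, and let $P=S'[A,B]$, bigraded by the degrees in $x_1,x_2$ and in $A,B$. Let $\theta:P\to S'$ be the substitution $A=x_1^b$, $B=x_2^b$.

The forms of bidegree $(c,2)$ make up a $\PP^{3c+2}$, in which the reducible ones have dimension $\max\{3c,2c+2\}=3c$. So in a general two-dimensional subspace $W\subset P_{c,2}$, every nonzero form is irreducible. Also $\theta W$ has no base point, since $\theta P_{c,2}$ contains $x_1^d$ and $x_2^d$. Let $I'\subset S'$ be generated by $\theta W$ and $\theta P_{c+1,2}$, in degrees $d$ and $d+1$.

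Put $P^{(s)}=P_{(c+1)s,\,2s}$. As $S'_1W\subset P_{c+1,2}$, we have
\begin{equation}\label{eq:pow}
(I'^m)_{dm+s}=\theta(W^{m-s}P^{(s)})\qquad(0\le s\le m).
\end{equation}
For $0\ne F\in W$, the multiples of $F$ have codimension $\beta_s$ in $P^{(s)}$, where $\beta_0=1$ and $\beta_s=(4c+2)s+2-c$ for $s\ge1$. If $F,F'$ is a basis of $W$, then $W^{j+1}P^{(s)}=FW^jP^{(s)}+F'^{j+1}P^{(s)}$. The multiples of $F$ in $P^{(s)}$ contribute nothing new to the second summand. Hence $\dim W^jP^{(s)}\le\dim P^{(s)}+j\beta_s$. Since $\dim P^{(s)}=((c+1)s+1)(2s+1)$, equation \eqref{eq:pow} gives
\begin{equation}\label{eq:count}
\dim(S'/I'^m)_{dm+s}\ge(d-\beta_s)m+4c\binom s2\qquad(0\le s\le m).
\end{equation}

We claim that for $s\le t$ and $0\neq F\in W$, the restriction of $\theta P^{(s)}$ to the scheme $\{\theta F=0\}\subset\PP^1$ has dimension exactly $\beta_s$. This is clear for $s=0$. Let $s\geq1$, and suppose that $G\in P^{(s)}$ and $\theta F\mid\theta G$. The resultant $\delta\in S'$ of $F$ and $G$ with respect to $A,B$ has degree $(4c+2)s<d$. Both $\delta A^{2s+1}$ and $\delta B^{2s+1}$ lie in $(F,G)$, so $\theta F$ divides $\delta$. Thus $\delta=0$, and since $F$ is irreducible, $F\mid G$. This proves the claim.

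\emph{The ideal.} Let $\nn=(x_3,\ldots,x_n)$, which is zero if $n=2$. Below, $w$ runs over the monomials in $x_3,\ldots,x_n$ of degree at most $t$, and $s(w)=t-\deg w$. Put $\rho=\sum_w(d-\beta_{s(w)})$ and
$$I=\nn^{t+1}+I'S+(u_0,\ldots,u_\rho),$$
where the $u_i$ are general forms of degree $d+t$. The asymptotic generating degree is $d$, and $V=(\nn^{t+1})_d\oplus\theta W$.

We check that $e_\infty\le t$ using Proposition~\ref{prop:fib}. By Lemma~\ref{lem:fib}(1), only the hyperplanes $H=(\nn^{t+1})_d\oplus k\,\theta F$ with $0\neq F\in W$ need attention. Take $f\in\theta W\setminus H$. The space $\Gamma_H$ is a direct sum, indexed by the $w$, of $d$-dimensional spaces of sections on $\{\theta F=0\}$. By \eqref{eq:pow} and the claim, the image of $(I'^tS)_{dt+t}$ in $\Gamma_H$ has codimension $\rho$. Moreover $S_{d+t}$ maps onto $\Gamma_H$, because $d+s(w)\ge d-1$. So the tuples $(u_0,\ldots,u_\rho)$ that fail to span the $\rho$-dimensional quotient have codimension two. As $F$ moves in $\PP^1$, a general tuple gives $G_t=\Gamma_H$ for all $H$.

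On the other hand, modulo $\nn^{t+1}$ we have
$$(I^m)_{dm+t}=(I'^mS)_{dm+t}+\sum_{i=0}^\rho u_i(\theta W)^{m-1},$$
and $\dim(\theta W)^{m-1}=m$. Summing \eqref{eq:count} over $w$, we find for $m\ge t$ that
$$\dim(S/I^m)_{dm+t}\ge\rho m+4c\binom{t+n-2}n-(\rho+1)m .$$
This is positive for $m=8\binom{t+n-2}n-1\ge t$. For that $m$ we have $e_m>t\ge e_\infty$, which proves \eqref{eq:low}.

\subsection{Monomial ideals that need on the order of $n^2d$ steps}

Let $d\ge3$, $l\ge2$ and $n\ge6l-1$. Name $6l-1$ of the variables
$$y_1,\ldots,y_l;\quad a_{1-l},\ldots,a_{l-1};\quad b_1,\ldots,b_l;\quad c_2,\ldots,c_{2l};\quad z.$$
Let $w^*=z\,(\prod a_j\prod b_j\prod c_j)^{d-2}$. For $1\le i\le l$, the \emph{pieces of colour $i$} are the triples $a_{j-i}b_jc_{j+i}$, $1\le j\le l$, together with
$$z_i=w^*\Big/\prod_{j=1}^l(a_{j-i}b_jc_{j+i})^{d-2}.$$
Thus $w^*$ is a product of $E=l(d-2)+1$ pieces of any one colour.

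Conversely, if a product of at least $E$ pieces divides $w^*$, then all have the same colour. Indeed, counting $z$ and the $b_j$ shows that there are exactly one $z_i$ and $E-1$ triples. By degree, the product of the triples is $w^*/z_i$. Give $a_j,b_j,c_j$ the weights $(j+i)^2,\,-2j^2,\,(j-i)^2$. A triple of colour $i'$ has weight $2(i-i')^2$, and $w^*/z_i$ has weight zero. So all the triples have colour $i$.

Let $Q$ be generated by the least powers, of the variables other than the $y_i$, that do not divide $w^*$. These generators have degree less than $d$. Set $t=\deg w^*-E$ and
$$I=Q+(y_1,\ldots,y_l)^d+(y_i^{d-1}g:\ g\text{ a piece of colour }i,\ 1\le i\le l).$$

We first show that $e_\infty\le t$. Write a monomial $u$ of degree $dm+t$ as $y^\alpha vw$, where $v$ is a product of $p$ generators of $Q$ and $w\mid w^*$. If all $\alpha_i<E(d-1)$, then $p\ge m$ once $m$ is large, so $u\in I^m$. Suppose instead that $\alpha_i\ge E(d-1)$. Deleting one variable from a product of pieces spoils only one piece. So $w$ is divisible by a product of $s=\max\{0,\deg w-t\}\le E$ pieces of colour $i$. Then $u$ lies in the power of $I$ with exponent
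$$p+s+\Big\lfloor\frac{|\alpha|-s(d-1)}d\Big\rfloor=p+\Big\lfloor\frac{|\alpha|+s}d\Big\rfloor\ge m .$$

Now take $m=\lfloor lE(d-1)/d\rfloor$. Since $0\le dm-E\le l(E(d-1)-1)$, we can choose $\alpha$ with $|\alpha|=dm-E$ and all $\alpha_i<E(d-1)$. The monomial $y^\alpha w^*$ has degree $dm+t$. Suppose a product of $m$ of the listed generators of $I$ divides it. None of them comes from $Q$, and comparing degrees in $y$ shows that at least $E$ of them involve a piece. These have a common colour $i$, which forces $\alpha_i\ge E(d-1)$, a contradiction. Hence $e_m>t\geq e_\infty$, and
$$\Stab(I)>\frac{l^2(d-1)(d-2)}d .$$

Take $l=\lfloor(n+1)/6\rfloor$ and compare with Theorem~\ref{thm:mon}. As $n$ and $d$ grow, the largest value of $\Stab(I)$ for monomial ideals lies between $(\frac1{36}-o(1))n^2d$ and $(\frac12+o(1))n^2d$.

\end{document}
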